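\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\check{\mathrm{H}}}
\newcommand{\Cx}{\underline{\C}^{\times}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\sGrb}{\mathrm{sGrb}}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
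\DeclareMathOperator{\End}{End}

\title{Real Twistings are Classified by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"uders, Otto and Waldorf showed that super 2-line bundles over a graded Lie groupoid are classified by three \v Cech cohomology groups, and that their bicategory is Morita invariant. We give a simpler proof of both statements. For the classification, we compare super 2-line bundles once, over a contractible manifold, with a three-term complex whose differential is zero. The bijection then follows formally, with no cocycle conditions to verify and no inverse to construct. The comparison with the twistings of Freed--Hopkins--Teleman is a corollary.
\end{abstract}

\section{Introduction}

The twistings of K-theory have many geometric models, among them algebra bundles \cite{DK}, bundle gerbes \cite{Murray} and central extensions of groupoids \cite{FHT}. For orientifolds and topological phases some symmetries act anti-linearly, and the base becomes a Lie groupoid $\Gamma$ with a grading $\phi$ that marks these symmetries \cite{FM}. L\"uders, Otto and Waldorf \cite{LOW} unify the models in this generality by means of the super 2-line bundles of \cite{KLW,Mertsch}. Their main results on this model are its classification by
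\begin{equation}\label{groups}
\cH^0((\Gamma,\phi),\Z_2)\times \cH^1((\Gamma,\phi),\Z_2)\times \cH^2((\Gamma,\phi),\Cx)
\end{equation}
\cite[Theorem 3.22]{LOW}, and its invariance under even weak equivalences \cite[Theorem 3.16]{LOW}.

Classifications of this kind have a longer history. Over manifolds, super 2-line bundles were classified by Mertsch \cite{Mertsch} with cocycles, and by Kristel--Ludewig--Waldorf \cite{KLW} with crossed modules. Freed \cite{Freed} treats invertible algebra bundles over topological groupoids by homotopy theory. For extensions and bundles of operator algebras there are results of Tu \cite{Tu} and Freed--Hopkins--Teleman \cite{FHT}, with real or graded versions by Moutuou \cite{Moutuou}, Kubota \cite{Kubota} and Gomi \cite{Gomi}.

For super 2-line bundles over graded Lie groupoids, the only proofs we know are those of \cite{LOW}. There, the classification is obtained by extracting six families of local functions and verifying nine cocycle conditions. A reconstruction is then needed, which has to be inverse to the extraction. Morita invariance is obtained by factoring a weak equivalence into two special ones and treating these separately.

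In this article we prove both theorems in full (Theorems \ref{morita} and \ref{classification}) by a more economical argument. It has three ingredients.
\begin{itemize}\itemsep=0pt
\item We regard complex conjugation as a pullback. The grading is then part of the nerve of $\Gamma$ and needs no separate treatment.
\item Locally, super 2-line bundles and their isomorphisms are described by the complex with terms $\Cx,\Z_2,\Z_2$ and zero differential (Lemma \ref{local}). The description has real coefficients, so it respects conjugation.
\item Passing to descent data preserves equivalences and turns complexes into total complexes (Lemmas \ref{levelwise} and \ref{total}).
\end{itemize}
Applying the third point twice gives the classification, in the single line \eqref{chain}. The same invariance lemma and an interchange of two descents give Morita invariance, for objects, 1-morphisms and 2-morphisms at once.

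Of the theory of 2-line bundles we use only the defining properties of a stackification, over manifolds (Proposition \ref{input}). We do not use the classification of 2-line bundles or gerbes over manifolds, nor Morita invariance over ungraded groupoids. We quote two classical theorems: Wall's classification of central simple super algebras and, only to locate algebra bundles inside \eqref{groups}, Serre's theorem on the Brauer group.

The formal tools are not new. Lemmas \ref{levelwise} and \ref{fubini} are in essence those used by Nikolaus--Schweigert \cite{NS} for equivariant descent (see also \cite{Prasma}), and Lemma \ref{total} is a low-degree form of the Dold--Kan correspondence. We prove all three. The three layers of the local model are those of \cite{DK,Freed,KLW}. Good covers of nerves appear in \cite{Brylinski,WW}. The bisimplicial manifold in Theorem \ref{morita} is the one from Quillen's Theorem A \cite{Quillen}, and its use follows the usual proof that the cohomology of a stack is independent of the atlas \cite{Behrend}. Our contribution is to write the local model as one functor that commutes with conjugation, and to reduce the theorems to it.

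We also shorten the comparison with Freed--Hopkins--Teleman's twistings \cite[Theorem 5.26]{LOW}. The other comparisons in \cite{LOW} are translations of definitions, in part followed by Morita invariance, and we do not repeat them. As in \cite{LOW}, the classification is a bijection of sets, and we do not discuss tensor products.

Section \ref{sec-descent} contains the three formal lemmas, and Section \ref{sec-bundles} the local model. The two theorems are proved in Section \ref{sec-main}. Section \ref{sec-comparison} treats algebra bundles and the twistings of Freed--Hopkins--Teleman.

\section{Descent bicategories}\label{sec-descent}

In this section we recall descent bicategories and prove the three facts about them that we need.

\subsection{Definitions}

Functors between bicategories are pseudofunctors, and \emph{fully faithful} means an equivalence on all Hom-categories. For a bicategory $\cC$ we write $\cC^\times$ for its maximal sub-bigroupoid, $\h_0\cC$ for its set of isomorphism classes, and $\h_1\cC$ for its homotopy category. Vertical composition is written $\bullet$. As usual, we do not display whiskerings, associators, unitors, compositors, or the canonical isomorphisms between iterated pullbacks.

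\begin{Definition}[{\cite[Section 2.2]{NS}}]\label{desc}
Let $\cC^\bullet$ be a semi-cosimplicial bicategory with cofaces $\partial_i$. The bicategory $\Desc\cC^\bullet$ is defined as follows.
\begin{itemize}\itemsep=0pt
\item An object consists of an object $L$ of $\cC^0$, a 1-isomorphism $P\colon\partial_0L\to\partial_1L$ and a 2-isomorphism $\psi\colon\partial_2P\circ\partial_0P\Rightarrow\partial_1P$ with
\begin{equation}\label{D1}
\partial_2\psi\bullet\partial_0\psi=\partial_1\psi\bullet\partial_3\psi.
\end{equation}
\item A 1-morphism $(L,P,\psi)\to(L',P',\psi')$ consists of a 1-morphism $B\colon L\to L'$ and a 2-isomorphism $\eta\colon P'\circ\partial_0B\Rightarrow\partial_1B\circ P$ with
\begin{equation}\label{D2}
\psi\bullet\partial_2\eta\bullet\partial_0\eta=\partial_1\eta\bullet\psi'.
\end{equation}
Composition is $(B',\eta')\circ(B,\eta)=(B'\circ B,\eta\bullet\eta')$.
\item A 2-morphism $(B,\eta)\Rightarrow(B',\eta')$ is a 2-morphism $\xi\colon B\Rightarrow B'$ with
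\begin{equation}\label{D3}
\eta'\bullet\partial_0\xi=\partial_1\xi\bullet\eta.
\end{equation}
\end{itemize}
\end{Definition}

A 1-morphism or 2-morphism is invertible if and only if it is so in $\cC^0$; for 1-morphisms, take the mate of $\eta$. Thus $\Desc$ commutes with $(-)^\times$.

\subsection{Invariance and interchange}

\begin{Lemma}\label{levelwise}
Let $f\colon\cC^\bullet\to\mathcal D^\bullet$ be fully faithful in each degree. Then $\Desc f$ is fully faithful, and $(L,P,\psi)$ is in its essential image if and only if $L$ is in the essential image of $f^0$. In particular, $\Desc$ takes degreewise equivalences to equivalences.
\end{Lemma}

\begin{proof}
A 2-morphism between two 1-morphisms in the image of $f$ has a unique preimage, and \eqref{D1}--\eqref{D3} can be tested after applying $f$. Hence $\Desc f$ is bijective on 2-morphisms.

Let $(B,\eta)$ be a 1-morphism between objects in the image. Choose a 2-isomorphism $f\tilde B\cong B$ and conjugate $\eta$ by it. This gives an isomorphic 1-morphism $(f\tilde B,\tilde\eta)$, and $\tilde\eta$ has a preimage. So $\Desc f$ is fully faithful.

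Let $(L,P,\psi)$ be an object and $e\colon f\tilde L\to L$ an adjoint equivalence. Replace $P$ by $\partial_1e^{-1}\circ P\circ\partial_0e$, and replace $\psi$ by the counit $e\circ e^{-1}\Rightarrow\id$ followed by $\psi$. The new object is isomorphic to the old one via $e$ and the inverse counit, so we may assume $L=f\tilde L$. Now choose $f\tilde P\cong P$, conjugate $\psi$ by this 2-isomorphism, and take its preimage. The 1-morphism $\tilde P$ is invertible because $f$ is fully faithful. The converse is clear.
\end{proof}

\begin{Lemma}\label{fubini}
For a bi-semi-cosimplicial bicategory $\cC^{\bullet,\bullet}$ there is a natural isomorphism
\[
\Desc_q\Desc_p\cC^{p,q}\cong\Desc_p\Desc_q\cC^{p,q}.
\]
\end{Lemma}

\begin{proof}
Write $h_i$ and $v_i$ for the cofaces in $p$ and $q$. An object on the left consists of an $h$-descent object $(L,P,\psi)$, a $v$-descent object $(L,Q,\chi)$, and a 2-isomorphism $\theta\colon v_1P\circ h_0Q\Rightarrow h_1Q\circ v_0P$ with
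\[
v_0\psi\bullet h_2\theta\bullet h_0\theta=h_1\theta\bullet v_1\psi,
\qquad
v_1\theta\bullet h_0\chi=h_1\chi\bullet v_0\theta\bullet v_2\theta .
\]
A 1-morphism consists of an $h$-descent morphism $(B,\eta)$ and a $v$-descent morphism $(B,\zeta)$ with
\[
\theta\bullet v_1\eta\bullet h_0\zeta=h_1\zeta\bullet v_0\eta\bullet\theta'.
\]
A 2-morphism is a $\xi$ that satisfies \eqref{D3} in both directions. Exchange the two directions and invert $\theta$. This swaps the first two equations and preserves the third, and it respects composition.
\end{proof}

\subsection{Cochain complexes}

Let $(K,\delta)$ be a complex of abelian groups in degrees $\geq-2$. It defines a strict 2-groupoid $\B K$. The objects are the cocycles $x\in K^0$. A 1-morphism $x\to x'$ is an $a\in K^{-1}$ with $\delta a=x'-x$. A 2-morphism $a\Rightarrow a'$ is an $m\in K^{-2}$ with $\delta m=a-a'$. All compositions are addition. Thus $\h_0\B K=\mathrm H^0(K)$.

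For a semi-cosimplicial complex $K^{\bullet}$ put $\Delta=\sum_i(-1)^i\partial_i$. The total complex has the differential $D=\delta+(-1)^j\Delta$ on elements of internal degree $j$.

\begin{Lemma}\label{total}
$\Desc\B K^\bullet=\B\Tot K^\bullet$.
\end{Lemma}

\begin{proof}
By Definition \ref{desc}, the objects, 1-morphisms and 2-morphisms on the left are
\begin{align*}
(x,a,m)&\quad\text{with}\quad \delta x=0,\quad \delta a=-\Delta x,\quad \delta m=\Delta a,\quad \Delta m=0,\\
(b,n)&\quad\text{with}\quad \delta b=x'-x,\quad \delta n-\Delta b=a'-a,\quad \Delta n=m'-m,\\
k&\quad\text{with}\quad \delta k=b-b',\quad \Delta k=n-n'.
\end{align*}
The three lines say $D(x,a,m)=0$, $D(b,n)=(x',a',m')-(x,a,m)$ and $Dk=(b,n)-(b',n')$.
\end{proof}

\section{Super 2-line bundles}\label{sec-bundles}

In this section we work over manifolds and construct the local model. Manifolds are Hausdorff and second countable, and $\Z_2=\{0,1\}$ is written additively.

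\subsection{Definitions}

Let $\Alg(X)$ be the bicategory of complex central simple super algebra bundles, bimodule bundles and even intertwiners over $X$. The presheaf $\F$ of \emph{super $2$-line bundles} is defined as the plus construction of the pre-2-stack $\Alg$. So an object $L$ of $\F(X)$ is a surjective submersion $\pi\colon Y\to X$ together with an object $(\cA,\mathcal M,\nu)$ of $\Desc\Alg(Y_\bullet)$, where $Y_p=Y^{[p+1]}$ is the \v Cech nerve. The pair $(\mathcal M,\nu)$ is itself an isomorphism $\pi^*L\cong\cA$. Allowing only $\cA=Y\times\C$ gives the presheaf $\sGrb$ of \emph{super bundle gerbes}. The plus construction has the following properties, see \cite[Theorem 3.3]{NS} and \cite[Sections 2.3, 3.2 and 3.3]{KLW}.

\begin{Proposition}\label{input}
For every surjective submersion $Y\to X$, the pullback $\F(X)\to\Desc\F(Y_\bullet)$ is an equivalence, and likewise for $\sGrb$. The inclusions of $\Alg(X)$ and $\sGrb(X)$ into $\F(X)$ are fully faithful.
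\end{Proposition}

\subsection{Complex conjugation}

A \emph{signed map} $X\to Y$ is a pair $(f,\sigma)$ of smooth maps $f\colon X\to Y$ and $\sigma\colon X\to\Z_2$. Signed maps compose by $(g,\tau)\circ(f,\sigma)=(gf,\sigma+\tau f)$. We let $(f,\sigma)^*$ be $f^*$ followed by complex conjugation over $\sigma^{-1}(1)$. Conjugation is a strict involution that commutes with pullback, so $\Alg$, $\sGrb$ and $\F$ are presheaves for signed maps.

\begin{Lemma}\label{signed}
Let $Y_\bullet\to X$ be an augmented semi-simplicial diagram of signed maps whose underlying diagram is the \v Cech nerve of a surjective submersion. Then $\F(X)\to\Desc\F(Y_\bullet)$ is an equivalence, and likewise for $\sGrb$.
\end{Lemma}

\begin{proof}
Let $\sigma_p$ be the sign of $Y_p\to X$. The signed maps $(\id,\sigma_p)$ form an isomorphism over $X$ to the same diagram with all signs zero. Apply Proposition \ref{input}.
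\end{proof}

\subsection{The local model}

Put $A_0=\C$ and $A_1=\C\oplus\C u$, with $u$ odd and $u^2=1$. By Wall's theorem \cite{Wall}, every complex central simple super algebra is Morita equivalent to $A_0$ or $A_1$. For $A=A_d$ and $\varepsilon\in\Z_2$, let $\Pi^\varepsilon A$ be the bimodule $A$ with parity shifted by $\varepsilon$ and with the left action of $a$ multiplied by $(-1)^{\varepsilon|a|}$. With $|a|$ always the parity in $A$, we have bimodule isomorphisms
\begin{equation}\label{compositor}
\Pi^\varepsilon A\otimes_A\Pi^{\varepsilon'}A\to\Pi^{\varepsilon+\varepsilon'}A,
\qquad a\otimes b\mapsto(-1)^{\varepsilon'|a|}ab.
\end{equation}
They are associative, since both composites send the generator $1\otimes1\otimes1$ to $1$.

Let $K(X)$ be the complex with zero differential and
\[
K^{-2}(X)=C^\infty(X,\C^\times),\qquad K^{-1}(X)=K^0(X)=C^\infty(X,\Z_2).
\]
It is a presheaf for signed maps, with conjugation acting on $\C^\times$ only. We define a functor
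\[
J\colon\B K(X)\to\Alg(X)^\times\subseteq\F(X)^\times
\]
on each connected component of $X$ by
\[
d\mapsto X\times A_d,\qquad \varepsilon\mapsto X\times\Pi^\varepsilon A_d,\qquad z\mapsto\text{multiplication by }z,
\]
with compositor \eqref{compositor}. These bundles are constant. The algebras, the bimodules and the maps \eqref{compositor} have real coefficients in the basis $1,u$, so conjugating coefficients identifies all of them, compatibly, with their conjugates. Under this identification $z$ becomes $\bar z$. Hence $J$ is a morphism of presheaves for signed maps.

\begin{Lemma}\label{local}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] If the components of $X$ are contractible, then $J\colon\B K(X)\to\F(X)^\times$ is fully faithful.
\item[\rm(b)] Let $L$ be a super $2$-line bundle over any $X$. For every sufficiently fine open cover $(U_i)$, the pullback of $L$ to $\coprod_iU_i$ is in the essential image of $J$.
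\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Proposition \ref{input} we may work in $\Alg(X)$, and then we may assume $X$ connected. Let $M$ be an invertible $A_{d'}$-$A_d$-bimodule bundle. Tensoring with a fibre is an equivalence between the categories of right super modules. Now $A_0$ has two simple modules. The only simple $A_1$-module is $A_1$, because every module is $V\oplus Vu$ with $V$ its even part. So $d=d'$, and the fibres of $M$ are simple right modules.

If $d=0$, then $M$ is a line bundle $\ell$ of some parity $\varepsilon$. If $d=1$, then $M=\ell\oplus\ell u$ for an even line bundle $\ell$. The left action is determined by the involution $m\mapsto umu$ of $\ell$, which is a constant $(-1)^\varepsilon$. In both cases $\varepsilon$ is an invariant of $M$, the isomorphisms between bundles with equal $\varepsilon$ are those of $\ell$, and $\Pi^\varepsilon A_d$ has invariant $\varepsilon$. Since $\ell$ is trivial, $M$ is isomorphic to $X\times\Pi^\varepsilon A_d$ for exactly one $\varepsilon$, and its automorphism group is $C^\infty(X,\C^\times)$.

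(b) Over a small open set, $\pi$ has a section $s$ such that $s^*\cA$ is constant. There $L\cong s^*\cA$, and Wall's theorem applies.
\end{proof}

\section{Super 2-line bundles over graded Lie groupoids}\label{sec-main}

We now prove Morita invariance and the classification. The two proofs are independent of each other.

\subsection{Graded Lie groupoids}

A \emph{grading} of a Lie groupoid $\Gamma$ is a smooth homomorphism $\phi\colon\Gamma_1\to\Z_2$. Let $\Gamma_q$ be the manifold of strings $x_0\leftarrow\dots\leftarrow x_q$ of arrows. We make the faces of the nerve into signed maps by the following rule:
\begin{equation}\label{rule}
\parbox{0.8\textwidth}{the sign of a map that deletes vertices is the grading of the arrow from the last vertex to the last remaining vertex.}
\end{equation}
This is compatible with composition because $\phi$ is a homomorphism. Among the maps $\partial_i\colon\Gamma_q\to\Gamma_{q-1}$ only $\partial_q$ has a sign, namely $\phi$ of the last arrow. We set
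\[
\F(\Gamma,\phi):=\Desc\F(\Gamma_\bullet),
\]
and similarly for $\Alg$ and $\sGrb$. Here $\partial_0^*L=s^*L$, $\partial_1^*L=(t^*L)^\phi$ and $\partial_2^*P=(\mathrm{pr}_1^*P)^{\mathrm{pr}_2^*\phi}$, where an exponent indicates conjugation. So these are exactly the bicategories of \cite[Definitions 3.3, 3.5--3.7 and 3.10]{LOW}.

\subsection{Morita invariance}

A smooth functor $T\colon\Gamma\to\Gamma'$ of graded Lie groupoids is \emph{even} if $\phi'T=\phi$. It is a \emph{weak equivalence} if $\Gamma_1$ is the pullback of $\Gamma_1'$ along $T\times T$, and the target map on the manifold of pairs $(x,\,y\leftarrow Tx)$ is a surjective submersion onto $\Gamma_0'$.

\begin{Theorem}\label{morita}
If $T$ is an even weak equivalence, then $T^*\colon\F(\Gamma',\phi')\to\F(\Gamma,\phi)$ is an equivalence of bicategories. The same holds for $\sGrb$.
\end{Theorem}

\begin{proof}
Let $W_{p,q}=\Gamma'_{q+1}\times_{\Gamma_0'}\Gamma_p$ be the manifold of pairs of strings
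\[
y_0\leftarrow\dots\leftarrow y_q\leftarrow Tx_0\ \text{ in }\Gamma',
\qquad x_0\leftarrow\dots\leftarrow x_p\ \text{ in }\Gamma.
\]
Deleting vertices gives a bi-semi-simplicial manifold with augmentations to $\Gamma_p$ and $\Gamma'_q$. We assign signs by \eqref{rule}, applied to the string $y_0\leftarrow\dots\leftarrow Tx_p$. Since $T$ is even, they are compatible with the signs of both nerves.

A point of $W_{p,q}$ is a point of $\Gamma_p$ together with $q+1$ arrows out of $Tx_0$. By the pullback condition, it is also a point of $\Gamma'_q$ together with $p+1$ pairs $(x_i,\,y_q\leftarrow Tx_i)$. Hence both $W_{p,\bullet}\to\Gamma_p$ and $W_{\bullet,q}\to\Gamma_q'$ are \v Cech nerves of surjective submersions.

Let $\mathcal D(T)$ be the double descent bicategory of $\F(W_{\bullet,\bullet})$, formed in either order (Lemma \ref{fubini}). Applying $T$ to the first string maps the manifold $W$ of $\id_\Gamma$ to that of $T$, and gives a commutative diagram
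\[
\begin{CD}
\F(\Gamma,\phi) @>>> \mathcal D(T) @<<< \F(\Gamma',\phi')\\
@| @VVV @VV{T^*}V\\
\F(\Gamma,\phi) @>>> \mathcal D(\id_\Gamma) @<<< \F(\Gamma,\phi).
\end{CD}
\]
The four horizontal functors are equivalences by Lemmas \ref{signed} and \ref{levelwise}. So the middle functor is an equivalence, and therefore $T^*$ is one. The same argument applies to $\sGrb$.
\end{proof}

\subsection{Cohomological classification}

A \emph{semi-simplicial cover} $\cU$ of $\Gamma$ consists of a semi-simplicial set $I^\bullet$ and open covers $(U_i)_{i\in I^q}$ of the $\Gamma_q$ with $\partial_k(U_i)\subseteq U_{\partial_ki}$. Put
\[
U_{p,q}=\coprod_{i_0,\dots,i_p\in I^q}U_{i_0}\cap\dots\cap U_{i_p}.
\]
The faces in $q$ inherit the signs of the nerve, and the faces in $p$ have sign zero. For $G=\Z_2$ or $\C^\times$, the groups $C^\infty(U_{p,q},G)$ form a double complex with total differential $\check\delta+(-1)^p\Delta^\phi$. Here $\check\delta$ and $\Delta^\phi$ are the alternating sums of the signed pullbacks in $p$ and in $q$. The groups in \eqref{groups} are defined as the direct limits of its cohomology under refinement \cite[Section 3.4]{LOW}. We call $\cU$ \emph{good} if all components of all $U_{p,q}$ are contractible.

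\begin{Lemma}\label{good}
Every semi-simplicial cover has a good refinement, which can be chosen arbitrarily fine on $\Gamma_0$.
\end{Lemma}

\begin{proof}
Choose Riemannian metrics on the $\Gamma_q$. The pairs $j=(x,i)$ with $x\in U_i$ form a semi-simplicial set. By induction on $q$, choose a small geodesically convex open neighbourhood $V_j$ of $x$ in $U_i\cap\bigcap_k\partial_k^{-1}V_{\partial_kj}$. Non-empty finite intersections of convex sets are contractible. To obtain countable index sets, take a countable subcover in each degree and add all faces of its indices.
\end{proof}

\begin{Theorem}\label{classification}
For every graded Lie groupoid there is a canonical bijection
\[
\h_0\F(\Gamma,\phi)\cong\cH^0((\Gamma,\phi),\Z_2)\times \cH^1((\Gamma,\phi),\Z_2)\times \cH^2((\Gamma,\phi),\Cx).
\]
The subset $\h_0\sGrb(\Gamma,\phi)$ consists of the triples whose first entry is zero. The subset $\h_0\Alg(\Gamma,\phi)$ consists of those whose last entry restricts to a torsion class on each component of $\Gamma_0$.
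\end{Theorem}

\begin{proof}
For a good cover $\cU$ consider
\begin{equation}\label{chain}
\B\Tot_q\Tot_pK(U_{p,q})=\Desc_q\Desc_p\B K(U_{p,q})
\xrightarrow{J}\Desc_q\Desc_p\F(U_{p,q})^\times
\xleftarrow{\simeq}\F(\Gamma,\phi)^\times .
\end{equation}
The equality is Lemma \ref{total}, used twice. The pullback on the right is an equivalence by Proposition \ref{input} and Lemma \ref{levelwise}. By Lemma \ref{local}(a) and two applications of Lemma \ref{levelwise}, the functor $J$ is fully faithful, and its essential image contains every $(L,P,\psi)$ for which $L|_{U_{0,0}}$ is isomorphic to some $J(d)$.

Since $K$ has zero differential, the complex on the left is a direct sum of three complexes. The summand coming from $K^{-k}$ is the total \v Cech complex shifted by $k$, with differential $(-1)^k(\check\delta+(-1)^p\Delta^\phi)$. On isomorphism classes, \eqref{chain} therefore gives an injection
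\[
\cH^0(\cU,\Z_2)\times\cH^1(\cU,\Z_2)\times\cH^2(\cU,\Cx)\hookrightarrow\h_0\F(\Gamma,\phi).
\]
These injections are compatible with refinement, because \eqref{chain} is natural in $\cU$. By Lemmas \ref{good} and \ref{local}(b), good covers are cofinal and every class is in the image for one of them. The direct limit is the required bijection.

The same argument, with $\sGrb$ in place of $\F$ and with $K^0$ replaced by zero, identifies the first subset. By Lemma \ref{levelwise}, $(L,P,\psi)$ lies in the second subset if and only if $L$ is isomorphic to an algebra bundle over $\Gamma_0$. This is a question about manifolds, and Proposition \ref{torsion} below answers it.
\end{proof}

\section{Comparison work}\label{sec-comparison}

In this section we locate two of the older models inside super 2-line bundles.

\subsection{Donovan--Karoubi's algebra bundles}

The next statement goes back to \cite{DK}, see also \cite{KLW}. We derive it from Serre's theorem \cite[Th\'eor\`eme 1.6]{Grothendieck}: on a finite CW complex, every torsion class in $\mathrm H^3(-,\Z)$ is the obstruction to lifting some principal $\mathrm{PGL}_r(\C)$-bundle to $\mathrm{GL}_r(\C)$. This also holds on a manifold $X$, where $\mathrm H^3(X,\Z)\cong\cH^2(X,\Cx)$, because a class of order $n$ is pulled back from a finite skeleton of $K(\Z_n,2)$.

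\begin{Proposition}\label{torsion}
Let $L$ be a super $2$-line bundle over a connected manifold, whose descent datum on a good cover $(U_i)$ is isomorphic to $J(d,\varepsilon_{ij},\mu_{ijk})$. Then $L$ is isomorphic to an algebra bundle if and only if $[\mu]$ is torsion.
\end{Proposition}

\begin{proof}
Put $A=A_d$. By Proposition \ref{input} and Lemma \ref{levelwise}, an isomorphism from $L$ to an algebra bundle $\cA$ amounts to invertible $\cA$-$A$-bimodule bundles $N_i$ over $U_i$ and isomorphisms $N_j\to N_i\otimes_A\Pi^{\varepsilon_{ij}}A$ satisfying \eqref{D2}. Write the latter as $n\mapsto g_{ij}(n)\otimes1$. Then the $g_{ij}$ are $\cA$-linear bijections of parity $\varepsilon_{ij}$, and the conditions on them are
\begin{equation}\label{twisted}
g_{ij}(na)=(-1)^{\varepsilon_{ij}|a|}g_{ij}(n)a,\qquad \mu_{ijk}\,g_{ij}g_{jk}=g_{ik}.
\end{equation}
Given such data, determinants show that the order of $[\mu]$ divides the rank of the $N_i$.

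Conversely, if $[\mu]$ is torsion, Serre's theorem gives smooth $\mathrm{GL}_r(\C)$-valued maps with $\mu_{ijk}h_{ij}h_{jk}=h_{ik}$. Let $\omega$ be the odd involution of $\C^{1|1}\otimes A$ that swaps the two basis vectors of $\C^{1|1}$ and sends $a$ to $(-1)^{|a|}a$. On $N=\C^r\otimes\C^{1|1}\otimes A$, the maps $g_{ij}=h_{ij}\otimes\omega^{\varepsilon_{ij}}$ satisfy \eqref{twisted}. Conjugation by them glues the bundles $U_i\times\End_A(N)$ to a central simple super algebra bundle $\cA$. The bimodule bundles $N_i=U_i\times N$ are invertible because $N$ is free over $A$.
\end{proof}

\begin{Remark}
In \cite{LOW} the condition on the last entry is written as torsion in $\cH^2(\Gamma_0,\Cx)$. This agrees with ours if $\Gamma_0$ has finitely many components. In general one has to read it componentwise, or else require algebra bundles to have bounded rank. The proof covers the second reading too, since the order of $[\mu]$ is bounded by the rank, and $r$ depends only on the order and the dimension.
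\end{Remark}

\subsection{Freed--Hopkins--Teleman's twistings}

Here all gradings are trivial, and we work in the categories $\Phi(\Lambda)=\h_1\sGrb(\Lambda)$. \emph{Central super extensions} of $\Lambda$ form the full sub-bicategory of $\Alg(\Lambda)$ on the objects with $L=\Lambda_0\times\C$. By Lemma \ref{levelwise}, they embed fully faithfully into $\sGrb(\Lambda)$, and the essential image consists of the objects with trivializable $L$.

A smooth natural transformation $\kappa\colon S\Rightarrow S'$ induces a morphism $\kappa^*\colon S^*G\to S'^*G$ for each $G=(L,P,\psi)$. Its 1-morphism is the pullback of $P$ along $\kappa$, and its 2-isomorphism over $\gamma\colon x\to y$ is
\[
P_{S'\gamma}\circ P_{\kappa_x}\overset{\psi}{\Longrightarrow}P_{S'\gamma\circ\kappa_x}=P_{\kappa_y\circ S\gamma}\overset{\psi^{-1}}{\Longrightarrow}P_{\kappa_y}\circ P_{S\gamma}.
\]
By \eqref{D1}, all ways of contracting $P_{\gamma_1}\circ\dots\circ P_{\gamma_n}$ to $P_{\gamma_1\cdots\gamma_n}$ agree. Hence $\kappa^*$ satisfies \eqref{D2}, and $\psi$ identifies $\kappa'^*\circ\kappa^*$ with $(\kappa'\kappa)^*$. By \eqref{D2}, the contractions commute with 1-morphisms, so $\kappa^*$ is natural in $G$. It is compatible with whiskering by construction.

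We recall the category $\mathrm{FHT}(\Gamma)$ of \cite{FHT}, in the smooth form of \cite[Definition 5.24]{LOW}. An object is a weak equivalence $T\colon\Lambda\to\Gamma$ with a central super extension $E$ of $\Lambda$. A morphism is represented by a weak equivalence $S=(S_1,\kappa,S_2)\colon\Omega\to\Lambda_1\times_\Gamma\Lambda_2$ into the weak fibre product, where $\kappa\colon T_1S_1\Rightarrow T_2S_2$, and a morphism $w\colon S_1^*E_1\to S_2^*E_2$ in $\Phi(\Omega)$. Representatives are identified under pullback along functors $\Omega'\to\Omega$ and under natural isomorphisms of $S$. The composite of $(S,w)$ and $(S',w')$ is $w'\circ\alpha^*\circ w$ over $\Omega\times_{\Lambda_2}\Omega'$, where $\alpha$ is the tautological transformation of this fibre product.

\begin{Corollary}
For every Lie groupoid $\Gamma$ there is an equivalence $\mathrm{FHT}(\Gamma)\simeq\h_1\sGrb(\Gamma)$.
\end{Corollary}

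\begin{proof}
Using Theorem \ref{morita}, choose for each $(T,E)$ an object $G\in\Phi(\Gamma)$ and an identification $T^*G\cong E$. Weak equivalences are stable under composition and weak pullback \cite[Section 5.4]{MM}, so $T_1S_1$ is one for each $S$ as above. By Theorem \ref{morita} again,
\[
\beta_S\colon\Hom(G_1,G_2)\to\Hom(S_1^*E_1,S_2^*E_2),\qquad g\mapsto\kappa^*\circ(T_1S_1)^*g
\]
is a bijection. By the properties of $\kappa^*$, these bijections commute with pullback and with natural isomorphisms of $S$. So $g=\beta_S^{-1}(w)$ depends only on the class of $(S,w)$. It also determines the class, because $(S,w)$ is the pullback of $(\id,\beta_{\id}(g))$ along $S$. Identities are preserved. So is composition: by naturality, $\beta_{S'}(g')\circ\alpha^*\circ\beta_S(g)$ is the image of $g'g$ under the bijection that belongs to the transformation $\kappa'\circ T_2\alpha\circ\kappa$. We obtain a fully faithful functor.

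Given $G\in\Phi(\Gamma)$, let $\pi\colon Y\to\Gamma_0$ be the surjective submersion of its underlying gerbe. The pullback groupoid $\Gamma^\pi$, with objects $Y$, maps to $\Gamma$ by a weak equivalence, and the gerbe is trivializable over $Y$. So the pullback of $G$ is isomorphic to a central super extension, and the functor is essentially surjective.
\end{proof}

\end{document}
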